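\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Bloch points in ground states]{Bloch points in the ground states of soft ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ground states of the three-dimensional micromagnetic energy are known to be
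smooth away from finitely many points, and to have no singular point in a small
sample. We prove that singular points, or Bloch points, do occur in a
homogeneous material with no anisotropy, no applied field and no imposed boundary
values. For every $k$ we construct one smooth shape whose ground states have at
least $k$ interior singularities at all large sizes. Continuous magnetizations
miss the minimal energy by a fixed fraction. The proof has to deal with three
obstacles: 1) there are no boundary data to carry a degree; 2) in a large body,
comparison fields must be divergence free as well as of unit length; 3) a
singularity can leave through the surface. We produce an effective Dirichlet
condition by homogenizing fine grooves, cut along closed streamlines of an explicit
solenoidal field. A transport inequality then shows that expelling a singularity
costs more energy than keeping it. Singular ground states are also obtained in
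every diffeomorphism class of smooth bodies, including that of the ball.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the continuum theory of ferromagnetism, the state of a body is a field $m$ of
unit vectors. Let the shape of the body be a bounded smooth domain
$\Omega\subset\R^3$, and let $L>0$ be its size in units of the exchange length. If
the material is homogeneous and ideally soft, and no field is applied, the energy
of the body $L\Omega$ divided by $L$ is
\begin{equation}\label{energy}
E_L(m;\Omega)=\int_\Omega|\nabla m|^2\dd x+L^2\int_{\R^3}|h[m]|^2\dd x,
\qquad m\in H^1(\Omega;S^2);
\end{equation}
see \cite{HS}. The first term is the exchange energy. The second is the energy of
the stray field $h[m]\in L^2(\R^3;\R^3)$, which solves
\[
\operatorname{curl}h[m]=0,\qquad \dv\big(h[m]+m\mathbf 1_\Omega\big)=0
\quad\text{in }\R^3 .
\]
Thus $-h[m]$ is the orthogonal projection of $m\mathbf 1_\Omega$ onto gradients. A
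\emph{ground state} is a minimizer of \eqref{energy} over all of
$H^1(\Omega;S^2)$. No boundary values are prescribed, so it satisfies the natural
condition $\partial_\nu m=0$.

The stray field vanishes exactly on the set
\[
\cM(\Omega)=\{m\in H^1(\Omega;S^2):\ \dv m=0\text{ in }\Omega,\ \
m\cdot\nu=0\text{ on }\partial\Omega\}.
\]
Accordingly we put $E_\infty(m;\Omega)=\int_\Omega|\nabla m|^2$ for
$m\in\cM(\Omega)$, and $E_\infty=+\infty$ otherwise. The direct method gives
ground states for every $L<\infty$, and for $L=\infty$ if
$\cM(\Omega)\neq\emptyset$.

A magnetization of finite energy can have point singularities like that of
$x/|x|$. These \emph{Bloch points} were introduced by Feldtkeller \cite{Fe} and
D\"oring \cite{Do}, and they have been imaged in bulk samples \cite{Don}. This
paper is concerned with whether a ground state can contain one.

The regularity of ground states was studied in \cite{Ca,HK,Hu}. Carbou \cite{Ca}
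showed that their singular points are isolated. Hardt and Kinderlehrer \cite{HK}
proved that there are finitely many, that none is near the boundary, and that
there are none at all when $L$ is small. For small $L$, Huber \cite{Hu} obtained
$C^{1,\alpha}$ regularity up to the boundary. To our knowledge it has remained open
whether the singular set in these theorems can be nonempty. For the Dirichlet
energy, singular minimizers are forced by boundary data \cite{HL,BCL} or by a
potential that pulls the map towards a given singular field \cite{HZ}. In
computations, Bloch points have been stabilized by additional interactions, for
instance by layers of opposite chirality \cite{Beg}. None of these mechanisms is
present in \eqref{energy}.

A related question arises at $L=\infty$. Following a construction of Arrott,
Heinrich and Aharoni \cite{AHA}, Hubert and Sch\"afer \cite[p.~163]{HS}
conjectured that every reasonable body carries a magnetization without stray field
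and with finitely many singular points, all of which can be placed on the surface.
Sz\'ekelyhidi and Ziener \cite{SZ} recently proved this for smooth bodies, with
fields in $\cM(\Omega)$. They left open whether such fields are energetically
optimal.

We show that ground states can have arbitrarily many Bloch points. This happens
for a fixed smooth shape and all sufficiently large $L$, including $L=\infty$. In
particular, there are bodies in which no field with only surface singularities
minimizes the exchange energy over $\cM(\Omega)$. Our body is a ball with finitely
many coaxial toroidal cavities whose walls are finely grooved.

The grooves replace the missing boundary condition. A field tangent to a rapidly
corrugated wall becomes parallel to the corrugations in the limit. This effect is
familiar for liquid crystals \cite{Be} and viscous fluids \cite{CFS,BFN}. The
difficulty here is the matching upper bound, because a competitor has to satisfy
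$|m|=1$, $\dv m=0$ and $m\cdot\nu=0$ exactly. We start from an explicit field $v$,
adjust it so that its streamlines near the walls are closed, and cut the grooves
along these streamlines. The limit problem has the boundary condition $m=\pm v$
on each wall, and minimizers converge strongly in $H^1$.

This condition does not force a singularity topologically, since a tangent field
on a torus of revolution has degree zero. An energy comparison is needed. In the
region $W$ between the walls around one Bloch point, we bound the energy of maps
without singularities from below by a transport cost, following Brezis, Coron and
Lieb \cite{BCL}. This bound makes no use of the divergence constraint, while our
singular competitor has to obey it. An explicit calculation shows that the
competitor still has less energy. A long chain of Bloch points makes the total gain
larger than the errors at the two ends of the chain.

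Section \ref{sec:main} states the results and derives the first one from the
theorems proved later. Section \ref{sec:fields} constructs the solenoidal fields
and carries out the explicit calculation. The lower bound near one Bloch point is
proved in Section \ref{sec:lower}, and the chain is assembled in Section
\ref{sec:anchored}. Section \ref{sec:grooves} treats the grooved walls, and Section
\ref{sec:shape} passes to bodies of prescribed topology.

\section{Main result}\label{sec:main}

For $m\in H^1(\Omega;S^2)$, let $\Sing(m)$ be the set of points of the open set
$\Omega$ that have no neighborhood on which $m$ agrees almost everywhere with a
continuous map. Points of $\partial\Omega$ are not counted.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ there are a bounded connected $C^\infty$ domain
$\Omega\subset\R^3$ with $\cM(\Omega)\ne\emptyset$, and constants
$L_0,\gamma\in(0,\infty)$, with the following property. If $L_0\le L\le\infty$ and
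$m\in H^1(\Omega;S^2)$, then
\begin{equation}\label{conclusion}
E_L(m;\Omega)\le\min E_L(\,\cdot\,;\Omega)+\gamma
\quad\Longrightarrow\quad \#\Sing(m)\ge k .
\end{equation}
In particular every ground state has at least $k$ interior singularities, and
\begin{equation}\label{gap}
\inf_{m\in H^1(\Omega;S^2)\cap C(\Omega)}E_L(m;\Omega)
\ge\min_{m\in H^1(\Omega;S^2)}E_L(m;\Omega)+\gamma .
\end{equation}
\end{theorem}

If the shape may depend on the size, its topology can be prescribed.

\begin{theorem}\label{thm:shape}
Let $U\subset\R^3$ be a bounded connected smooth domain, and let $k\ge1$ and
$\delta>0$. For every sufficiently large $L<\infty$ there are $\gamma>0$ and a
smooth domain $\Omega\subset U$ such that $\overline\Omega$ is diffeomorphic to
$\overline U$, $|U\setminus\Omega|<\delta$, and \eqref{conclusion} holds.
\end{theorem}

\begin{remark}
The Lavrentiev gap \eqref{gap} is uniform in $L$, and
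$\min E_L\le\min E_\infty<\infty$. Continuous magnetizations therefore miss the
ground state energy by a fixed fraction. As long as a solution of the
Landau--Lifshitz--Gilbert equation in this body is continuous, its energy stays at
least $\gamma$ above the minimum.
\end{remark}

\begin{remark}
For fixed $L<\infty$, ground states keep at least $k$ singularities if one adds to
$E_L$ a functional bounded in absolute value by $\gamma/2$. This covers weak
crystalline anisotropy and weak applied fields. Our constants $L_0$ and $\gamma$
come from compactness and are not explicit. We do not know whether a convex body
can have a singular ground state.
\end{remark}

\subsection{Notation and reduction to infinite size}
For an open set $O$, let $\cR(O)$ consist of the maps $m\in H^1(O;S^2)$ which, on
every open $O'\Subset O$, are strong $H^1$ limits of smooth $S^2$-valued maps. This
class is closed under strong $H^1$ convergence. It contains every $m$ with
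$\Sing(m)\cap O=\emptyset$, as one sees by mollifying and normalizing. Given
finitely many disjoint open sets $O_j\subset\Omega$, which we call \emph{cells},
put
\[
\cN(m)=\#\{j:\ m|_{O_j}\notin\cR(O_j)\}.
\]
Then $\#\Sing(m)\ge\cN(m)$, and
\begin{equation}\label{lsc}
\cN(m)\le\liminf_{i\to\infty}\cN(m_i)
\quad\text{if $m_i\to m$ strongly in $H^1(O_j)$ for every $j$.}
\end{equation}

\begin{lemma}\label{lem:size}
Let $\Omega$ be a bounded smooth open set, not necessarily connected, that contains
the cells. Suppose that $\cM(\Omega)\ne\emptyset$ and that $\cN\ge k$ at every
minimizer of $E_\infty(\,\cdot\,;\Omega)$. Then there are $L_0,\gamma>0$ such that
$\cN(m)\ge k$ whenever $L_0\le L\le\infty$ and $E_L(m)\le\min E_L+\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are $L_i\to\infty$, the value $\infty$ being allowed, and $m_i$ with
$\cN(m_i)<k$ and
\[
E_{L_i}(m_i)\le\min E_{L_i}+1/i\le\min E_\infty+1/i .
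\]
A subsequence converges to some $m$ weakly in $H^1$ and strongly in $L^2$. Since
$h[m_i]\to0$ in $L^2$, we have $m\in\cM(\Omega)$. Hence
\[
\limsup_i\int_\Omega|\nabla m_i|^2\le\min E_\infty\le\int_\Omega|\nabla m|^2 .
\]
So the convergence is strong and $m$ minimizes $E_\infty$. This contradicts
\eqref{lsc}.
\end{proof}

We use cylindrical coordinates $(\rho,\varphi,z)$, and write $r=|x|$ and
$\omega=x/r$. For an axisymmetric function $\psi$ with $|\nabla\psi|\le\rho$, define
as in \cite{AHA}
\begin{equation}\label{ansatz}
b[\psi]=\frac{-\psi_z\,e_\rho+\psi_\rho\,e_z}{\rho},\qquad
V[\psi]=b[\psi]+\sqrt{1-|b[\psi]|^2}\;e_\varphi .
\end{equation}
Away from the axis, $V[\psi]$ is a divergence-free unit field tangent to the level
sets of $\psi$. The grooves will be cut into a body $G$ of the following kind.

\begin{assumption}\label{ass}
The pair $(G,v)$ has these properties.
\begin{enumerate}
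\item \textbf{Shape.} $G$ is an open ball $\BB$ centered at the origin, minus
finitely many disjoint smooth closed solid tori of revolution about the $z$-axis,
contained in $\BB$. Their boundaries are called the walls.
\item \textbf{Field.} $v\in\cM(G)$. Near each wall $\Sigma$ we have $v=V[\psi]$,
where $\psi$ is smooth and axisymmetric in a full neighborhood of $\Sigma$, is
constant on $\Sigma$, and satisfies $0<|b[\psi]|<1$.
\item \textbf{Closed streamlines.} For each wall, the number
\begin{equation}\label{rotation}
\Theta=\oint\sqrt{|b[\psi]|^{-2}-1}\;\frac{\mathrm d\mathcal H^1}{\rho}
\end{equation}
lies in $2\pi\mathbb Q$. The integral is over the meridian curve of the wall.
\end{enumerate}
\end{assumption}

The number $\Theta$ is the increase of $\varphi$ along a streamline during one
circuit of the meridian curve. The \emph{anchored class} of the pair is
\[
\cA(G,v)=\{m\in\cM(G):\ \text{on each wall, either $m\equiv v$ or $m\equiv-v$}\},
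\]
where the equalities refer to traces and the sign may depend on the wall.

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Theorem \ref{thm:anchored} provides a pair $(G,v)$ satisfying Assumption \ref{ass},
and cells $O_j\subset G$, such that every minimizer of the exchange energy over
$\cA(G,v)$ has $\cN\ge k$. Theorem \ref{thm:grooves} provides smooth domains
$\Omega_N\supset G$ with $\cM(\Omega_N)\neq\emptyset$. It also shows that any
minimizers of $E_\infty(\,\cdot\,;\Omega_N)$, with $N\to\infty$, converge along a
subsequence strongly in $H^1(G)$ to a minimizer over $\cA(G,v)$.

By \eqref{lsc}, if $N$ is large enough, then all minimizers of
$E_\infty(\,\cdot\,;\Omega_N)$ have $\cN\ge k$. Fix such an $N$ and put
$\Omega=\Omega_N$. Lemma \ref{lem:size} gives \eqref{conclusion}, and \eqref{gap}
follows.
\end{proof}

\section{The Solenoidal Fields}\label{sec:fields}

We first describe a family of fields with singularities at prescribed points of the
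axis, and then study its homogeneous member.

\subsection{Construction}
Given a smooth axisymmetric function $\zeta$, set
\begin{equation}\label{psi}
\sigma=\sqrt{\rho^2+\zeta^2},\qquad c=\frac\zeta\sigma,\qquad s=\frac\rho\sigma,
\qquad \psi=\frac12\rho^2c,
\end{equation}
with $\psi=0$ on the axis.

\begin{lemma}\label{lem:field}
Suppose that $|\nabla\zeta|\le5/4$ on a ball $\BB$ centered at the origin. Then
$v=V[\psi]$ is well defined in $\BB$ away from the axis, where
\begin{equation}\label{fieldbounds}
|b[\psi]|\le1-\frac{s^2}8,\qquad
|\nabla v|\le C_0\Big(\frac1\sigma+|\nabla^2\zeta|\Big)
\end{equation}
with an absolute constant $C_0$. If moreover $\zeta=0$ on $\partial\BB$, and
$\zeta_z\ne0$ at each zero of $\zeta$ on the axis in $\overline\BB$, then
$v\in\cM(\BB)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{psi} gives
\begin{equation}\label{b}
b[\psi]=\frac{c+c^3}2\,e_z+\frac{s^3}2\,(-\zeta_z e_\rho+\zeta_\rho e_z).
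\end{equation}
Since $|c|^3+s^3\le1$ and $|c|\le1-s^2/2$, we obtain
\[
|b[\psi]|\le\frac{|c|+|c|^3}2+\frac58s^3\le\frac{1+|c|}2+\frac{s^2}8
\le1-\frac{s^2}8 .
\]
Writing $(c+c^3)/2=c-cs^2/2$ in \eqref{b}, we see that $1-|b[\psi]|^2=s^2P$, where
$P$ is a fixed polynomial in $c,s,\zeta_\rho,\zeta_z$. The last inequality gives
$P\ge1/8$, and $v_\varphi=s\sqrt P$. Now $|\nabla c|+|\nabla s|\le C/\sigma$,
$|\nabla e_\rho|=|\nabla e_\varphi|=1/\rho$ and $|v_\rho|+|v_\varphi|\le Cs$. This
proves the gradient bound.

Under the additional hypotheses, $\sigma$ has finitely many zeros in $\overline\BB$
and is bounded below by a multiple of the distance to them. Thus
$\nabla v\in L^2$. A line is removable for $H^1$ in dimension three, so
$v\in H^1(\BB;S^2)$ and $\dv v=0$. Finally $v\cdot\nu=0$, because $\psi=0$ on
$\partial\BB$.
\end{proof}

\subsection{The model Bloch point}
For $\zeta=z$ we have $\sigma=r$, $c=\omega_3$ and $\psi=\psi_0:=\rho^2z/(2r)$. The
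corresponding field is
\begin{equation}\label{v0}
v_0=-\frac{s^3}2\,e_\rho+\frac s2\sqrt{3+5c^2}\;e_\varphi+\frac{c+c^3}2\,e_z .
\end{equation}
It is homogeneous of degree zero and smooth away from the origin. Its restriction
to $\{z>0\}$ is the profile of the surface singularity in the explicit solution for
a cylinder recalled in the introduction of \cite{SZ}; see
\cite[(3.78a)]{HS}.

The map $v_0:S^2\to S^2$ commutes with rotations about the axis. Its Jacobian is
therefore the derivative of its $z$-component with respect to $c$:
\[
J(\omega)=\frac{1+3c^2}2 .
\]
Let $\av{\cdot}$ denote the average over $S^2$, so that $\av J=1$. Define
\[
W=\{|\psi_0|<\tfrac12\}=\{r\omega:\ 0\le r<R(\omega)\},\qquad
R(\omega)=\big(|c|(1-c^2)\big)^{-1/2}.
\]
The set $W$ is an unbounded neighborhood of the axis and of the plane $\{z=0\}$.
Its boundary consists of two smooth connected unbounded surfaces. The function $R$
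is integrable on $S^2$, and its minimum $R_0$ satisfies $R_0^2=3\sqrt3/2$. Put
\begin{equation}\label{e0e1}
\Phi(p)=\av{J\,|R\omega-p|},\qquad
I_0=\int_W|\nabla v_0|^2,\qquad I_1=8\pi\inf_{p\notin W}\Phi(p).
\end{equation}
The number $I_1$ will turn out to bound the cost of expelling the singularity from
$W$.

\begin{lemma}\label{lem:strict}
We have $I_0<I_1<\infty$.
\end{lemma}

\begin{proof}
We compare both numbers with $8\pi\Phi(0)=8\pi\av{JR}$. Write $t=c^2$. In terms of
Euler's Beta function,
\[
\av{Rt^j}=\tfrac12B(j+\tfrac14,\tfrac12),\qquad
\av{R^{-1}t^j}=\tfrac12B(j+\tfrac34,\tfrac32).
\]
In particular $\varpi:=\av R=2.6220\ldots$ is the lemniscate constant, and
$A:=\av{R^{-1}}=2\pi/(5\varpi)=0.4792\ldots$. The recursion for $B$ gives
\begin{equation}\label{moments}
\begin{gathered}
\av{Rt}=\tfrac13\varpi,\qquad \av{Rt^2}=\tfrac5{21}\varpi,\qquad
\av{Rt^3}=\tfrac{15}{77}\varpi,\\
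\av{R^{-1}t}=\tfrac13A,\qquad \av{R^{-1}t^2}=\tfrac7{39}A .
\end{gathered}
\end{equation}

\emph{Upper bound for $I_0$.} The quantity $r^2|\nabla v_0|^2$ is the sum of the
squared derivatives of the three components in \eqref{v0} with respect to the polar
angle, and of $(v_{0,\rho}^2+v_{0,\varphi}^2)/s^2$. Hence
\begin{align*}
r^2|\nabla v_0|^2
&=\frac94t(1-t)^2+\frac{t(5t-1)^2}{3+5t}+\frac{(1-t)(1+3t)^2}4+\frac{4+3t+t^2}4\\
&=\frac54-\frac34t+\frac32t^2+\frac{16t}{3+5t}.
\end{align*}
Subtracting $2J=1+3t$ and using \eqref{moments}, we find
\[
\frac{I_0-8\pi\Phi(0)}{4\pi}
=-\frac9{14}\varpi+\frac{16}5\varpi-\frac{48}5\Big\langle\frac R{3+5t}\Big\rangle .
\]
Also by \eqref{moments}, $\av{R(3-2t)}=\frac73\varpi$ and
\[
\av{R(3+5t)(3-2t)^2}=\av{R(27+9t-48t^2+20t^3)}=\tfrac{1730}{77}\varpi
<\tfrac{45}2\varpi .
\]
The Cauchy--Schwarz inequality gives $\av{R/(3+5t)}\ge\frac{98}{405}\varpi$.
Therefore
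\begin{equation}\label{loss}
\frac{I_0-8\pi\Phi(0)}{4\pi}\le\Big(\frac{592}{675}-\frac9{14}\Big)\varpi<0.62 .
\end{equation}

\emph{Lower bound for $I_1$.} Let $e\in S^2$, and put
$y=R_0^2(1-(\omega\cdot e)^2)\le R^2$. We have
$|R\omega\pm R_0e|^2=(R\pm R_0\,\omega\cdot e)^2+y$. The triangle inequality in
$\R^2$ gives
\[
\frac{|R\omega-R_0e|+|R\omega+R_0e|}2\ge\sqrt{R^2+y}\ge R+(\sqrt2-1)\frac yR .
\]
By \eqref{moments}, $\av{J/R}=A$ and $\av{Jt/R}=\frac{17}{39}A$. By symmetry,
$\av{J\omega_i^2/R}=\frac{11}{39}A$ for $i=1,2$, and the mixed moments vanish. Since
$J$ and $R$ are even, it follows that
\[
\Phi(R_0e)-\Phi(0)\ge(\sqrt2-1)R_0^2A\,\frac{28-6e_3^2}{39}.
\]
Now let $p=|p|e\notin W$, so that $|p|\ge R(e)\ge R_0$. Convexity of $\Phi$ yields
\[
\Phi(p)-\Phi(0)\ge\frac{R(e)}{R_0}\big(\Phi(R_0e)-\Phi(0)\big).
\]
We claim that $(28-6e_3^2)R(e)/R_0\ge24$. This is clear when $e_3^2\le2/3$. When
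$e_3^2\ge2/3$ we have $R(e)/R_0\ge2^{1/4}$, and $22\cdot2^{1/4}>24$. Consequently
\begin{equation}\label{gain}
\frac{I_1-8\pi\Phi(0)}{4\pi}\ge(\sqrt2-1)\cdot3\sqrt3\cdot\frac8{13}A>0.63 .
\end{equation}
The lemma follows from \eqref{loss} and \eqref{gain}.
\end{proof}

\section{Lower Bound Estimate}\label{sec:lower}

Write $W_T=W\cap B_T$, where $B_T$ is the ball of radius $T$ about the origin. Our
aim in this section is to show that, for large $T$, a map in $\cR(W_T)$ which equals
$\pm v_0$ on $\partial W$ has energy at least $I_1$, up to a small error. No
condition on the divergence is used here.

\subsection{Transport and projection}
The first lemma is due to Brezis, Coron and Lieb \cite[Section VII]{BCL}. We include
a short proof.

\begin{lemma}\label{lem:transport}
Let $\mu$ be a probability measure with compact support in a closed set
$F\subset\R^3$. Let $p_1,\dots,p_M\in F$, and let $d_l$ be integers with
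$\sum_ld_l=1$. Then
\[
\sup_{\Lip\xi\le1}\Big(\int\xi\dd\mu-\sum_ld_l\,\xi(p_l)\Big)
\ge\inf_{p\in F}\int|x-p|\dd\mu(x).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $\mu$ has finite support. Put
$\kappa=\sum_ld_l\delta_{p_l}$, and let $X\subset F$ be the union of the supports of
$\mu$ and $\kappa$. By linear programming duality, the supremum is the least cost
$\sum_e|f_e|\,|e|$ of a flow $f$ with divergence $\mu-\kappa$ on the complete graph
on $X$. Here $|e|$ is the length of the edge $e$. If the support of an optimal flow
contains a cycle, we can add a circulation around it, without changing the cost,
until the flow vanishes on one edge. So some optimal flow is supported on a
spanning tree.

Let $d$ be the path distance in this tree, and let $p\in X$ minimize
$\int d(x,p)\dd\mu$. Removing an edge $e$ cuts off a vertex set $X_e$ that does not
contain $p$. We have $\mu(X_e)\le1/2$, since otherwise moving $p$ one step towards
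$X_e$ would lower the integral. As $\kappa(X_e)$ is an integer,
\[
|f_e|=|\mu(X_e)-\kappa(X_e)|\ge\mu(X_e).
\]
The cost is therefore at least
$\sum_e\mu(X_e)|e|=\int d(x,p)\dd\mu\ge\int|x-p|\dd\mu$.
\end{proof}

For an $S^2$-valued map $m$ of class $H^1$, put
\[
D(m)=\big(m\cdot\partial_2m\times\partial_3m,\ \
m\cdot\partial_3m\times\partial_1m,\ \ m\cdot\partial_1m\times\partial_2m\big).
\]
We recall from \cite{BCL} that $2|D(m)|\le|\nabla m|^2$. If $m$ is smooth except at
finitely many points $p_l$, where it has degrees $d_l$, then
$\dv D(m)=4\pi\sum_ld_l\delta_{p_l}$. Strong $H^1$ convergence of $S^2$-valued maps
implies $L^1$ convergence of $D$. For the model field, $D(v_0)=r^{-2}J\omega$.

We also use the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL}. For
$y\in B_{1/2}$ and $u\ne y$, let $\Pi_y(u)$ be the point where the ray from $y$
through $u$ meets $S^2$. Then $\Pi_y$ is the identity on $S^2$, and
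$|\nabla\Pi_y(u)|\le C/|u-y|$. If $u$ is an $\R^3$-valued $H^1$ map on a bounded
open set, then $\Pi_y\circ u\in H^1$ for almost every $y$. For each measurable
subset $Z$, Fubini's theorem gives
\begin{equation}\label{projection}
\int_{B_{1/2}}\int_Z|\nabla(\Pi_y\circ u)|^2\dd x\dd y\le C\int_Z|\nabla u|^2\dd x .
\end{equation}

\subsection{The cost of expelling a singularity}
\begin{lemma}\label{lem:calibration}
Let $S>0$. Suppose that $m\in H^1_{\rm loc}(\R^3;S^2)$ equals $v_0$ outside
$W_{2S}$, and that $m|_{W_S}\in\cR(W_S)$. Then
\[
\int_{W_{2S}}|\nabla m|^2\ge
8\pi\Big(\inf_{p\notin W_S}\Phi(p)-\av{J\,(R-2S)_+}\Big).
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$, and let $O=\{x:\dist(x,\R^3\setminus W_S)>\eta\}$. We first
approximate $m$ by maps with finitely many singularities, all outside $O$, by the
method of \cite{BZ}. Using a fixed partition of unity, patch together smooth
$S^2$-valued approximations of $m$ near $\overline O$, the map $v_0$ near
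$\partial B_{3S}$, and mollifications of $m$ elsewhere. This gives smooth maps
$u_i\to m$ in $H^1(B_{3S};\R^3)$ with $|u_i|=1$ on $O$ and $u_i=v_0$ near
$\partial B_{3S}$.

The sets $Z_i=\{|u_i|<3/4\}$ satisfy $|Z_i|\to0$, so
$\int_{Z_i}(|\nabla u_i|^2+|\nabla m|^2)\to0$. By \eqref{projection} and Sard's
theorem, there are regular values $y_i\in B_{1/2}$ of $u_i$ such that
$w_i=\Pi_{y_i}\circ u_i$ satisfies $\int_{Z_i}|\nabla w_i|^2\to0$. On
$\{|u|\ge3/4\}$ the maps $\Pi_y$ have uniformly bounded first and second
derivatives. Hence $w_i\to m$ strongly in $H^1(B_{3S})$. Each $w_i$ is smooth except
at finitely many points $p_l\notin O$, with degrees $d_l$, where we suppress the
index $i$. We have $\sum_ld_l=\av J=1$.

For a Lipschitz function $\xi$,
\[
\int_{B_{3S}}D(w_i)\cdot\nabla\xi=4\pi\av{J\,\xi(3S\omega)}-4\pi\sum_ld_l\,\xi(p_l).
\]
Let $\mu$ be the image of the probability measure $J\dd\omega/4\pi$ under
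$\omega\mapsto\min(R,2S)\,\omega$. It is supported on $\partial W_{2S}$, and so
outside $O$. Integration along rays gives
\[
\int_{B_{3S}\setminus W_{2S}}D(m)\cdot\nabla\xi
=4\pi\av{J\,\xi(3S\omega)}-4\pi\int\xi\dd\mu .
\]
Subtract the two identities. If $\Lip\xi\le1$, we obtain
\[
4\pi\Big(\int\xi\dd\mu-\sum_ld_l\,\xi(p_l)\Big)
\le\frac12\int_{W_{2S}}|\nabla m|^2+\|D(w_i)-D(m)\|_{L^1(B_{3S})}.
\]
Apply Lemma \ref{lem:transport} with $F=\R^3\setminus O$ and let $i\to\infty$. This
gives
\[
\int_{W_{2S}}|\nabla m|^2\ge8\pi\inf_{p\notin O}\int|x-p|\dd\mu
\ge8\pi\Big(\inf_{p\notin O}\Phi(p)-\av{J\,(R-2S)_+}\Big).
\]
Since $\Phi$ is $1$-Lipschitz, we conclude by letting $\eta\to0$.
\end{proof}

\begin{theorem}\label{thm:lower}
There are $T>2$ and $I>I_0$ with the following property. Let $m\in\cR(W_T)$, and
suppose that on each of the two components of $\partial W\cap B_T$ the trace of $m$
is either $v_0$ or $-v_0$. Then
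\[
\int_{W_T}|\nabla m|^2\ge I .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:strict} we can fix $I\in(I_0,I_1)$. We take $T=4^M$ with a large
integer $M$, and we may assume that $\int_{W_T}|\nabla m|^2\le I_1$. The constants
below do not depend on $M$ or $m$.

For $r\ge2$, the set $W\cap\partial B_r$ is given by $|c|s^2<r^{-2}$. It consists of
two polar caps of radius at most $C$ and an equatorial band of width at most $C/r$.
Suppose that the two signs are different. For large $r$, the values of $m$ at the
two ends of a meridian arc across the band then differ by at least $1$. The surface
integral of $|\nabla m|^2$ over the band is thus at least $r^2/C$ for almost every
such $r<T$. For large $M$ this contradicts the energy bound. So the signs agree.
Replacing $m$ by $-m$ if necessary, we can extend $m$ by $v_0$ to a map in
$H^1(B_T;S^2)$.

Among the radii $S=2^i$ with $M\le i<2M$, there is one for which
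$Z=W_{2S}\setminus W_S$ satisfies
\[
\int_Z\big(|\nabla m|^2+|\nabla v_0|^2\big)\le\frac{I_0+I_1}M .
\]
The map $m-v_0$ vanishes on the boundaries of the caps and the band. Poincar\'e's
inequality on these sets gives $\int_Z|m-v_0|^2\le C/M$. Choose a cut-off function
$\chi$ supported in $B_{2S}$, with $\chi=1$ on $B_S$ and $|\nabla\chi|\le1$. The map
$u=v_0+\chi(m-v_0)$ has unit length outside $Z$, and
$\int_Z|\nabla u|^2\le C/M$. By \eqref{projection}, some
$\widetilde m=\Pi_y\circ u$ belongs to $H^1_{\rm loc}(\R^3;S^2)$ and satisfies
$\int_Z|\nabla\widetilde m|^2\le C/M$. It equals $m$ in $W_S$ and $v_0$ outside
$W_{2S}$.

Since $\av{JR\omega}=0$, Jensen's inequality gives $\Phi(p)\ge|p|$. For large $M$,
therefore, $\inf_{p\notin W_S}\Phi=\inf_{p\notin W}\Phi$. Lemma
\ref{lem:calibration} applied to $\widetilde m$ now yields
\[
\int_{W_T}|\nabla m|^2\ge I_1-8\pi\av{J\,(R-2^{M+1})_+}-\frac CM .
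\]
As $R$ is integrable, the right-hand side exceeds $I$ when $M$ is large.
\end{proof}

\section{The Anchored Problem}\label{sec:anchored}

We now place many copies of the model along a diameter of a ball. The constants $T$
and $I$ are those of Theorem \ref{thm:lower}.

\begin{theorem}\label{thm:anchored}
For every $k\ge1$ there are a pair $(G,v)$ satisfying Assumption \ref{ass} and
cells $O_j\subset G$ such that
\[
m\in\cA(G,v),\quad\int_G|\nabla m|^2\le\int_G|\nabla v|^2
\quad\Longrightarrow\quad\cN(m)\ge k .
\]
The cells lie in pairwise disjoint closed balls $\overline B^{\,j}\subset\BB$, and no
wall is contained in the union of these balls.
\end{theorem}

\begin{proof}
\emph{Step 1: the field.} Fix a smooth odd function $g$ with
\[
g(z+4)=-g(z),\qquad g(z)=z\ \text{ on }[-1,1],\qquad g\ge1\ \text{ on }[1,3],
\qquad|g'|\le1 .
\]
Then $|g|\le2$. Fix also a smooth function $\chi$ with $\chi(t)=t/8$ for $t\le7$,
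$\chi(t)=1$ for $t\ge9$, and $0\le\chi'\le1/8$. For an integer $n\ge3$, put
\[
\ell=4n+2,\qquad \BB=B_\ell,\qquad \zeta(x)=\chi(\ell-r)\,g(z).
\]
Then $|\nabla\zeta|\le5/4$ in $\BB$, and $\zeta=0$ on $\partial\BB$. The zeros of
$\zeta$ on the axis in $\overline\BB$ are the points $a_j=4je_z$ with $|j|\le n$,
and the poles $\pm\ell e_z$. At each of them $|\zeta_z|\ge1/8$. With $\psi$ as in
\eqref{psi}, Lemma \ref{lem:field} gives $v=V[\psi]\in\cM(\BB)$.

Call the $K=2n-3$ indices with $|j|\le n-2$ \emph{central}. For central $j$ and
$|x|<1$ we have $\psi(a_j+x)=(-1)^j\psi_0(x)$. Hence, with
$Q=\operatorname{diag}(1,-1,1)$,
\begin{equation}\label{copies}
v(a_j+x)=v_0(x)\ \text{ for even }j,\qquad
v(a_j+x)=-Qv_0(Qx)\ \text{ for odd }j .
\end{equation}
There are six other zeros on the axis, whatever the value of $n$.

\emph{Step 2: the body.} By Sard's theorem there are arbitrarily small
$\lambda\in(0,1/T)$ such that $\pm\lambda^2/2$ are regular values of $\psi$ in $\BB$.
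For such a $\lambda$, let $G$ be the component of $\{x\in\BB:|\psi|<\lambda^2/2\}$
that contains the axis. The function $\psi$ vanishes on the axis and on
$\partial\BB$. So, in the meridian half-disc, $\{|\psi|=\lambda^2/2\}$ is a finite
union of disjoint smooth Jordan curves away from the boundary. The section of $G$
is the half-disc minus the closed discs bounded by the outermost curves. Thus $G$
has the shape required in Assumption \ref{ass}. Part (2) of that assumption follows
from Lemma \ref{lem:field}, since the walls are regular level surfaces of $\psi$.

For central $j$ put
\[
O_j=a_j+\lambda W_T\subset G,\qquad
\overline B^{\,j}=a_j+\overline B_{\lambda T}.
\]
In $a_j+B_1$ the walls coincide with $a_j+\lambda\partial W$. Both components of
$\partial W$ are unbounded, so no wall lies in the union of the
$\overline B^{\,j}$.

\emph{Step 3: the energy of $v$.} We claim that, for fixed $n$ and $\lambda\to0$,
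\begin{equation}\label{upper}
\int_G|\nabla v|^2\le(KI_0+C_1)\lambda+o(\lambda),
\end{equation}
where $C_1$ is independent of $n$. By \eqref{copies} and scaling, each central ball
$a_j+B_1$ contributes at most $\lambda I_0$.

Around each of the six other zeros, fix a small neighborhood in which
$x\mapsto y=(x_1,x_2,\zeta(x))$ is a diffeomorphism with Jacobian at least $1/10$ in
absolute value, and in which $|\nabla v|\le2C_0/\sigma$. There $\sigma=|y|$ and
$\psi(x)=\psi_0(y)$. The contribution of this neighborhood is therefore at most
\[
40C_0^2\int_{\lambda W}|y|^{-2}\dd y=160\pi C_0^2\varpi\lambda .
\]

In the rest of $\BB$, the function $\sigma$ is bounded below and $\nabla v$ is
bounded, with constants depending on $n$. There the inequality $|\psi|<\lambda^2/2$
implies $\rho\le C\lambda$ or $|\zeta|\le C\lambda^2$. The planes $\{z=4j\}$ meet
$\partial\BB$ transversally, so this set has volume
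$O(\lambda^2|\log\lambda|)$. This proves \eqref{upper}.

Now fix $n$ so large that
\begin{equation}\label{choice}
K(I-I_0)\ge kI+C_1+2,
\end{equation}
and then fix $\lambda$ so small that the term $o(\lambda)$ in \eqref{upper} is at
most $\lambda$.

\emph{Step 4: closing the streamlines.} Let $\Sigma$ be a wall, and let
$\psi_\Sigma$ be the value of $\psi$ on it. Choose a smooth axisymmetric function
$\beta\ge0$ that does not vanish identically on $\Sigma$, with compact support in
$\BB$ away from the axis, the other walls and the balls $\overline B^{\,j}$. Replace
$\psi$ by
\[
\psi+\varepsilon\beta\,(\psi-\psi_\Sigma).
\]
For small $\varepsilon$, part (2) of Assumption \ref{ass} is preserved, because
$|b[\psi]|<1$ on the support of $\beta$. On $\Sigma$ the field $b[\psi]$ is
multiplied by $1+\varepsilon\beta$. The number \eqref{rotation} is therefore
continuous and strictly decreasing in $\varepsilon$, and it lies in $2\pi\mathbb Q$
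for arbitrarily small values of $\varepsilon$. We do this for every wall, keep $G$
fixed, and keep the name $v$ for the new field. Then Assumption \ref{ass} holds,
$v$ is unchanged in the balls $\overline B^{\,j}$, and we can arrange that
\[
\int_G|\nabla v|^2\le(KI_0+C_1+2)\lambda .
\]

\emph{Step 5: counting.} Let $m$ be as in the statement. By \eqref{copies}, Theorem
\ref{thm:lower} applies, after scaling and possibly a reflection, in each cell where
$m|_{O_j}\in\cR(O_j)$. Each such cell contributes at least $\lambda I$ to the
energy. Hence
\[
(K-\cN(m))\,I\le KI_0+C_1+2,
\]
and \eqref{choice} gives $\cN(m)\ge k$.
\end{proof}

\section{Boundary Homogenization}\label{sec:grooves}

Throughout this section $(G,v)$ satisfies Assumption \ref{ass}. We obtain the
anchored problem as a limit of problems in which only tangency is required. The
first step is to continue $v$ into the cavities without any shear between
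neighboring tori.

\begin{lemma}\label{lem:collar}
Each wall $\Sigma$ has a closed collar inside its cavity, with smooth coordinates
\[
(t,u,\phi)\in[0,\tau]\times(\R/\mathbb Z)\times(\R/2\pi\mathbb Z),
\qquad\Sigma=\{t=0\},
\]
that carries a smooth divergence-free unit field $v^*$ with $v^*=v$ on $\Sigma$ and
\[
v^*\cdot\nabla t=v^*\cdot\nabla\theta=0,\qquad\theta=q\phi-2\pi pu\pmod{2\pi}.
\]
Here $p$ and $q\ge1$ are integers with $\Theta=2\pi p/q$.
\end{lemma}

\begin{proof}
Let $t=\pm(\psi-\psi_\Sigma)$, with the sign that makes $t$ positive on the side of
the cavity, and write $b=b[\psi]$. For $t$ near $0$ and $f$ near $1$, define
\[
\Theta(t,f)=\oint\sqrt{f^{-2}|b|^{-2}-1}\;\frac{\mathrm d\mathcal H^1}{\rho},
\]
the integral being over the meridian curve at level $t$. This is a smooth function
with $\partial_f\Theta<0$. The implicit function theorem gives a smooth $f(t)$ with
$f(0)=1$ and $\Theta(t,f(t))=2\pi p/q$. Set
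\[
v^*=f(t)\,b+\sqrt{1-f(t)^2|b|^2}\;e_\varphi .
\]
This is a unit field equal to $v$ on $\Sigma$. Since $b\cdot\nabla t=0$, it is
divergence free and tangent to the level sets of $t$.

Choose a smooth coordinate $u\in\R/\mathbb Z$ on the meridian curves that increases
in the direction of $b$. The function
$a(t,u)=(v^*\cdot\nabla\varphi)/(v^*\cdot\nabla u)$ satisfies
$\int_0^1a(t,u)\dd u=2\pi p/q$ for every $t$. Therefore
\[
\phi=\varphi-\int_0^u\Big(a(t,u')-\frac{2\pi p}q\Big)\dd u'
\]
is a well-defined angular coordinate, and
$v^*\cdot\nabla\phi=(2\pi p/q)\,v^*\cdot\nabla u$.
\end{proof}

For a large integer $N$, let $\Omega_N$ be the union of $G$ and the layers
\begin{equation}\label{layer}
\{0\le t<t_N\},\qquad t_N=\frac{2+\sin N\theta}N,
\end{equation}
one in each collar. Then $\Omega_N$ is a smooth connected domain. It is $\BB$ minus
finitely many disjoint smooth solid tori, which converge to the cavities of $G$ in
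the Hausdorff distance. The compactness part of the next proof is a form of the
rugosity effect of \cite{CFS,BFN}.

\begin{theorem}\label{thm:grooves}
The sets $\cM(\Omega_N)$ are nonempty. Let $m_N$ minimize
$E_\infty(\,\cdot\,;\Omega_N)$, along any sequence $N\to\infty$. Then a subsequence
converges strongly in $H^1(G)$ to a minimizer of $\int_G|\nabla m|^2$ over
$\cA(G,v)$.
\end{theorem}

\begin{proof}
Let $w\in\cA(G,v)$; for example, $w=v$. Extend $w$ to each layer \eqref{layer} by
$v^*$ or $-v^*$, according to its sign on that wall. The traces match, so the
extension is a divergence-free unit field in $H^1(\Omega_N)$. By Lemma
\ref{lem:collar} it is tangent to $\{t=t_N\}$, and so it belongs to $\cM(\Omega_N)$.
The layers have volume $O(1/N)$ and $\nabla v^*$ is bounded. Therefore
\begin{equation}\label{limsup}
\limsup_{N\to\infty}\int_{\Omega_N}|\nabla m_N|^2
\le\inf_{w\in\cA(G,v)}\int_G|\nabla w|^2 .
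\end{equation}
Along a subsequence, $m_N\rightharpoonup m$ in $H^1(G)$, and the traces converge
strongly in $L^2(\partial G)$. The limit is a divergence-free unit field tangent to
$\partial\BB$.

We determine its trace on a wall $\Sigma$. Integration in $t$ at fixed $(u,\phi)$
gives
\[
\iint|m_N(t_N,u,\phi)-m_N(0,u,\phi)|^2\dd u\dd\phi
\le\frac CN\int_{\Omega_N}|\nabla m_N|^2\longrightarrow0 .
\]
On $\{t=t_N\}$, tangency means that
$m_N\cdot(\nabla t-\cos(N\theta)\nabla\theta)=0$. The fields $\nabla t$ and
$\nabla\theta$ are smooth and independent of $N$, so
\[
\int_\Sigma\big|m\cdot\nabla t-\cos(N\theta)\,m\cdot\nabla\theta\big|^2
\longrightarrow0 .
\]
We have $\cos N\theta\rightharpoonup0$ and $\cos^2N\theta\rightharpoonup1/2$
weakly-$*$ in $L^\infty(\Sigma)$. Expanding the square, we find
\[
\int_\Sigma\Big(|m\cdot\nabla t|^2+\frac12|m\cdot\nabla\theta|^2\Big)=0 .
\]
The vectors $\nabla t$ and $\nabla\theta$ are linearly independent and orthogonal to
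$v$. Thus $m=(m\cdot v)v$ on $\Sigma$, and $m\cdot v\in H^{1/2}(\Sigma;\{-1,1\})$.
An integer-valued $H^{1/2}$ function on a connected open set is constant
\cite[Appendix B]{BBM}. Applying this in charts, we see that the sign is constant on
$\Sigma$.

Hence $m\in\cA(G,v)$. By \eqref{limsup} and weak lower semicontinuity, $m$ is a
minimizer and $\int_G|\nabla m_N|^2\to\int_G|\nabla m|^2$. The convergence is
therefore strong.
\end{proof}

\section{Bodies of Prescribed Topology}\label{sec:shape}

It remains to prove Theorem \ref{thm:shape}. We use the following consequence of
\cite[Theorem 1.3]{SZ}, which is not needed for Theorem \ref{thm:main}: the set
$\cM(U')$ is nonempty for every bounded connected smooth domain $U'\subset\R^3$.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
\emph{Step 1: a disconnected body.} Choose concentric balls
$B'\Subset B''\Subset U$ with $|B''|<\delta/2$. Take the domain $\Omega_N$ from the
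proof of Theorem \ref{thm:main}, with $N$ so large that none of its cavities is
contained in $\bigcup_j\overline B^{\,j}$. Translate and rescale it, together with
its cells and the balls $\overline B^{\,j}$, so that $\BB=B'$. Put
\[
U_0=\Omega_N\cup\big(U\setminus\overline{B''}\big).
\]
By the result just quoted, $\cM(U_0)\neq\emptyset$. The minimization of $E_\infty$
decouples over the two components and is invariant under rescaling. So all its
minimizers have $\cN\ge k$. By Lemma \ref{lem:size}, the same is true for all
minimizers of $E_L(\,\cdot\,;U_0)$ when $L\ge L_0$. Fix such an $L<\infty$.

\emph{Step 2: changing the topology.} The components of $U\setminus U_0$ are
finitely many solid tori and one spherical shell. Each meets the connected set
$U\setminus\bigcup_j\overline B^{\,j}$. Join each of them to $\partial U$ by a path
in this set, in general position. The portions of the paths in $\overline{U_0}$ form
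a connected graph whose vertices are the cavities and $\partial U$. Keep a spanning
tree, and call the union of its arcs $\Gamma$. These arcs are smooth, disjoint,
transversal to $\partial U_0$ at their endpoints, and at positive distance from the
cells.

For a large integer $i$, modify $U_0$ as follows. Away from $\Gamma$, fill in a slice
of thickness $1/i$ around a meridian disc of each solid torus, and a radial rod of
thickness $1/i$ across the shell. Round the edges by adding material. Every cavity
is now a smooth closed $3$-ball. Then drill a thin channel along each arc of $\Gamma$
and round its edges, removing only points within distance $1/i$ of $\Gamma$. Call
the resulting smooth domain $U_i$. Because the arcs form a tree, $U_i$ is obtained
from $U$ by removing disjoint $3$-balls, each of which meets $\partial U$ in a disc.
Hence $\overline{U_i}$ is diffeomorphic to $\overline U$. Moreover,
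\begin{equation}\label{surgery}
|U_i\,\triangle\,U_0|\to0,\qquad
\{x\in U_0:\dist(x,\Gamma)>1/i\}\subset U_i\subset U .
\end{equation}
For large $i$, the domain $U_i$ contains all the cells and
$|U\setminus U_i|<\delta$.

\emph{Step 3: convergence.} We claim that \eqref{conclusion} holds with $\Omega=U_i$
and $\gamma=1/i$ for all large $i$. If not, then along a subsequence there are $m_i$
with $\cN(m_i)<k$ and $E_L(m_i;U_i)\le\min E_L(\,\cdot\,;U_i)+1/i$.

Let $w$ be a ground state on $U_0$. Extend it to $H^1(U;\R^3)$ and apply
\eqref{projection}, to obtain an extension in $H^1(U;S^2)$. By \eqref{surgery},
$w\mathbf 1_{U_i}\to w\mathbf 1_{U_0}$ in $L^2$ and $E_L(w;U_i)\to E_L(w;U_0)$. So
\begin{equation}\label{lastlimsup}
\limsup_iE_L(m_i;U_i)\le\min E_L(\,\cdot\,;U_0).
\end{equation}
Along a further subsequence, $m_i\rightharpoonup m$ in
$H^1_{\rm loc}(U_0\setminus\Gamma)$. The limit has a square integrable gradient, and
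curves are removable for $H^1$, so $m\in H^1(U_0;S^2)$. By \eqref{surgery},
\[
m_i\mathbf 1_{U_i}\to m\mathbf 1_{U_0},\qquad
\mathbf 1_{U_i}\nabla m_i\rightharpoonup\mathbf 1_{U_0}\nabla m
\qquad\text{in }L^2(\R^3).
\]
The first convergence implies that the stray field energies converge. Then
\eqref{lastlimsup} shows that $m$ is a ground state on $U_0$ and that the second
convergence is strong. In particular $m_i\to m$ strongly in $H^1$ on every cell, and
\eqref{lsc} gives $\cN(m)<k$. This contradicts Step 1.
\end{proof}

\end{document}
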